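\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\Sv}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Boundary Harnack below the parabolic Lipschitz class]{The sharp range for the continuity of caloric quotients below the parabolic Lipschitz class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two solutions of the heat equation which vanish on a graph of class $C^\alpha$ in space, $1\le\alpha\le2$, and $C^\beta$ in time, $0<\beta<1/2$. We prove that their quotient is always continuous up to the boundary if and only if $\alpha+2\beta\ge2$. On the critical line the quotient is H\"older continuous. Above it, the quotient is Lipschitz in space and $C^\beta$ in time.
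\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of main results.} This paper is about the quotient of two caloric functions which vanish on a rapidly moving boundary. De Silva and Savin \cite{DS} showed that the quotient stays bounded in several classes of H\"older domains. Applications to free boundaries and to the Martin boundary need more, namely its continuity up to the boundary. As far as we know, this has been proved only under hypotheses which control the boundary at the parabolic scale, and so exclude time exponents below $1/2$. We show that regularity in space can be traded for regularity in time, and we find the exact rate of exchange.

We keep the notation of \cite{DS}. Let $n\ge2$, $x=(x',x_n)$, and let $g$ be a function on $\R^{n-1}\times\R$ with $g(0,0)=0$. Set
$$\Gamma:=\{x_n=g(x',t)\},\qquad \Omega:=\{x_n>g(x',t)\},$$
$$\C_r:=\{|x'|<r,\ \ |t|<r^2,\ \ 0<x_n-g(x',t)<r\},\qquad \underline E:=\big((g(0,-\tfrac12)+\tfrac12)e_n,-\tfrac12\big).$$
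For $1\le\alpha\le2$ and $0<\beta\le1/2$ we write $g\in C^{\alpha,\beta}_{x',t}$ if, for some constant $K$,
\begin{equation}\label{g1}
|g(x',t)-g(y',s)|\le K(|x'-y'|+|t-s|^\beta)
\end{equation}
and, when $\alpha>1$,
\begin{equation}\label{g2}
|\nabla_{x'}g(x',t)-\nabla_{x'}g(y',t)|\le K|x'-y'|^{\alpha-1}.
\end{equation}

Such a graph may have irregular points. Let $\omega$ be the caloric measure in $\C_1$ of the complement of $\Gamma\cap\{|x'|<1,\,|t|<1\}$. We say that a bounded solution $u$ in $\C_1$ \emph{vanishes on $\Gamma$} if $|u|\le\|u\|_{L^\infty}\,\omega$. By the maximum principle this covers solutions which vanish continuously, and those which vanish in the weak sense of \cite{DS}. Throughout the paper,
\begin{equation}\label{uv}
u_t=\Delta u,\quad v_t=\Delta v,\quad |u|\le1,\quad 0<v\le1\quad\text{in }\C_1,\qquad u,v\text{ vanish on }\Gamma.
\end{equation}

We begin with the classical statement. References are given in the next subsection.

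\begin{thm}[$C^{1,\frac12}$ domains]\label{T0}
If $g\in C^{1,\frac12}_{x',t}$ and \eqref{uv} holds, then $u/v$ is H\"older continuous up to $\Gamma$ in $\C_{1/2}$.
\end{thm}

Our results show that $(1,\frac12)$ is only the end point of a segment of critical exponents. In all of them $0<\beta<1/2$.

\begin{thm}[Above the critical line]\label{T1}
Assume that $g\in C^{\alpha,\beta}_{x',t}$ with $\alpha+2\beta>2$, and that \eqref{uv} holds. Then, for all $(x,t),(y,s)\in\C_{1/2}$,
$$\left|\frac uv(x,t)-\frac uv(y,s)\right|\le\frac{C}{v(\underline E)^2}\big(|x-y|+|t-s|^\beta\big),$$
with $C$ depending only on $n,K,\alpha,\beta$.
\end{thm}

\begin{thm}[On the critical line]\label{T2}
Assume that $g\in C^{\alpha,\beta}_{x',t}$ with $\alpha+2\beta=2$, and that \eqref{uv} holds. Then, for all $(x,t),(y,s)\in\C_{1/2}$,
$$\left|\frac uv(x,t)-\frac uv(y,s)\right|\le\frac{C}{v(\underline E)^2}\big(|x-y|+|t-s|^\beta\big)^\delta,$$
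with $C$ and $\delta>0$ depending only on $n,K,\beta$.
\end{thm}

\begin{thm}[Below the critical line]\label{T3}
If $\alpha\ge1$ and $\alpha+2\beta<2$, there are $g\in C^{\alpha,\beta}_{x',t}$ and positive $u,v$ satisfying \eqref{uv}, both vanishing continuously on $\Gamma$, such that $u/v$ has no limit at the origin.
\end{thm}

In particular, if the time slices are uniformly $C^{1,1}$, any H\"older modulus in time makes the quotient Lipschitz in space. The proofs use \eqref{g2} only through its one-sided consequence
\begin{equation}\label{g3}
g(\lambda x'+(1-\lambda)y',t)\le\lambda g(x',t)+(1-\lambda)g(y',t)+K\lambda(1-\lambda)|x'-y'|^\alpha,
\end{equation}
for $0\le\lambda\le1$. Hence Theorem \ref{T1} also holds, for every $\beta$, when $g$ satisfies \eqref{g1} and is convex in $x'$. Another example is a fixed $C^\alpha$ domain translated along a $C^\beta$ path.

The threshold has a simple explanation. In time $r^2$, a Brownian particle conditioned to stay in $\Omega$ may be pushed by the boundary over a distance $r^{2\beta}\gg r$. For two particles at distance $r$, the directions of the push differ by $r^{\alpha-1}$. They are thus separated by $r^{\alpha-1+2\beta}$, and diffusion can bring them together if this is at most $r$.

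We record two consequences. The first says that the Martin kernel is single valued on $\Gamma$.

\begin{cor}\label{C1}
Let $g\in C^{\alpha,\beta}_{x',t}$ with $\alpha+2\beta\ge2$, and let $G$ be the Green function of $\Omega$. If $\xi\in\Gamma$ is earlier than $z_0\in\Omega$, then for every $z\in\Omega$ the quotient $G(z,w)/G(z_0,w)$ has a limit as $w\to\xi$.
\end{cor}

The second says that for operators with rough coefficients, where Theorem \ref{T0} is still valid, the exponent $1/2$ cannot be lowered at all.

\begin{cor}\label{C2}
For every $\beta<1/2$ there are a function $g=g(t)\in C^\beta$ and a symmetric, uniformly elliptic, H\"older continuous matrix $A(x)$ for which the following holds. The equation $u_t=\operatorname{div}(A\nabla u)$ has two positive solutions in $\C_1$, vanishing continuously on $\Gamma$, whose quotient has no limit at the origin.
\end{cor}

We do not treat smooth variable coefficients, nor the end point $\alpha=2$, $\beta=0$.

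\subsection{Known literature.}

\subsubsection{Elliptic case} In Lipschitz and NTA domains the quotient of two positive harmonic functions vanishing on the boundary is bounded and H\"older continuous, see \cite{JK}. In rougher domains these two properties separate. Boundedness survives in all H\"older domains \cite{BBB,DS2}, and its limits are studied in \cite{Ai}. Continuity does not survive. Bass and Burdzy \cite{BB} showed that it can be lost when the modulus of $g$ exceeds the Lipschitz one by an iterated logarithmic factor. This is why we take $\alpha\ge1$.

\subsubsection{Parabolic case} Kemper \cite{Ke} studied kernel functions for the heat equation in $C^{1,\frac12}_{x',t}$ domains. Theorem \ref{T0} and its versions for measurable coefficients come from the work of several authors \cite{FGS,ACS,N,FSY}; see \cite[Section 3]{BFHH} for a summary. Parabolically Reifenberg flat domains are treated in \cite{HLN}. Higher regularity of the quotient in smoother domains is proved in \cite{BG,Ku}, and equations with a right-hand side are considered in \cite{To}. These results rest on estimates which are uniform in the scale, such as the backward Harnack inequality.

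The closest work for $\beta<1/2$ is \cite{DS}, where the quotient is shown to be bounded if the exponents exceed $1/2$ in space and $1/3$ in time. Continuity is not addressed there. In this range scale invariant estimates are false. For instance, if $g=(t^-)^\beta$, a solution which vanishes on $\Gamma$ vanishes to infinite order at the origin along $\{t=0\}$.

\subsubsection{Sources of the method} We view conditioned Brownian motion as an entropy minimizer, following F\"ollmer \cite{Fo} and Lehec \cite{Le}. Borell \cite{Bo} used convex combinations of controlled paths driven by a single noise to prove Brunn--Minkowski type inequalities. Steering one diffusion onto another at an entropy cost is the coupling by change of measure of \cite{ATW}. In convex domains, log-concavity \cite{BL} leads to two-point estimates for quotients, as in \cite{AC}. Our counterexample is related to the selection of Peano branches by small noise \cite{BaB}. The new step here is an exchange of two conditioned paths, combined with a vertical correction which pays for the lack of convexity (Lemma \ref{EX}).

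\subsection{Organization of the paper.} In Section 2 we construct a reference solution $h$ and estimate the speed of the associated conditioned process. Section 3 contains the exchange lemma and the proofs of Theorems \ref{T1}, \ref{T2} and Corollary \ref{C1}. Theorem \ref{T3} and Corollary \ref{C2} are proved in Section 4.

\section{Brownian motion above a rough graph}

In this section we use only \eqref{g1}, with $0<\beta<1/2$. Here and later, $c,C$ denote positive universal constants, that is, constants depending only on $n,K,\alpha,\beta$.

\subsection{Survival probabilities}
Let $B$ be a Brownian motion in $\R^n$ with generator $\Delta$, starting at $0$. The \emph{path} of a point $z=(x,t)\in\Omega$ is $\sigma\mapsto(x+B_\sigma,t-\sigma)$, and the \emph{height} of $z$ is $x_n-g(x',t)$. Let $\Sv_s$ be the event that the path stays in $\Omega$ for $0\le\sigma\le s$, and set
$$p_s(z):=\PP(\Sv_s).$$
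We recall the Cameron--Martin formula. If $\varphi\in H^1$ is deterministic, $\varphi(0)=0$, and $F\ge0$, then
\begin{equation}\label{CM}
\E F(B)=\E\left[F(B+\varphi)\exp\left(-\frac12\int\dot\varphi\cdot dB-\frac14\int|\dot\varphi|^2\right)\right].
\end{equation}

\begin{lem}\label{L1}
If $z$ has height at least $s^\beta$, with $0<s\le1$, then $p_3(z)\ge\exp(-Cs^{2\beta-1})$.
\end{lem}

\begin{proof}
Since $\beta<1/2$, the event $\mathcal T:=\{|B_\sigma|\le\sigma^\beta\text{ for all }\sigma\le3\}$ has positive probability. Let
$$\varphi(\sigma):=\big((2K+1)\sigma^\beta-\tfrac12s^\beta\big)^+e_n,\qquad\text{so that}\quad\int_0^3|\dot\varphi|^2\le Cs^{2\beta-1}.$$
On $\mathcal T$, by \eqref{g1}, the path driven by $B+\varphi$ has height at least $s^\beta/2$ up to time $3$. As $\mathcal T$ is invariant under $B\mapsto-B$, the stochastic integral in \eqref{CM} has mean zero on $\mathcal T$. Jensen's inequality gives the conclusion.
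\end{proof}

The next estimate holds however close $z$ is to $\Gamma$.

\begin{lem}\label{L2}
For all $z\in\Omega$ and $0<s\le1$ we have $p_s(z)\le\exp(Cs^{2\beta-1})\,p_3(z)$.
\end{lem}

\begin{proof}
Set $q(s):=\log(p_s/p_3)$, so that $0\le q\le-\log p_3<\infty$. Let $\varphi$ vanish on $[0,s/2]$ and grow linearly to $\varphi(s)=s^\beta e_n$. On $\Sv_s$, the path driven by $B+\varphi$ stays in $\Omega$ and has height at least $s^\beta$ at time $s$. By the Markov property, Lemma \ref{L1} and \eqref{CM},
$$p_3\ge\exp(-Cs^{2\beta-1})\,\E\big[e^{-W};\Sv_s\big],\qquad W:=s^{\beta-1}(B_s-B_{s/2})\cdot e_n.$$
Jensen's inequality gives $q(s)\le Cs^{2\beta-1}+\E[W\,|\,\Sv_s]$. Now $W$ is a centered Gaussian of variance $s^{2\beta-1}$, independent of $\Sv_{s/2}\supset\Sv_s$. Hence
$$\exp\big(4\E[W\,|\,\Sv_s]\big)\le\frac{\E[e^{4W};\Sv_{s/2}]}{p_s}=e^{8s^{2\beta-1}}\frac{p_{s/2}}{p_s}\le\exp\big(8s^{2\beta-1}+q(s/2)\big).$$
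We obtain $q(s)\le Cs^{2\beta-1}+\frac14q(s/2)$. Since $(s/2)^{2\beta-1}\le2s^{2\beta-1}$ and $q$ is bounded, the claim follows by iteration.
\end{proof}

\begin{lem}\label{L3}
There is a universal $R$ with the following property. Let $z\in\Omega$ and $0<s\le1$. The probability that $|B_\sigma|>Rs^\beta$ at some time $\sigma\le s$ before the path leaves $\Omega$ is at most $C\exp(-s^{2\beta-1})\,p_3(z)$.
\end{lem}

\begin{proof}
Let $s_k:=2^{-k}s$. On the event in question there is $k\ge0$ such that $\Sv_{s_{k+1}}$ holds and
$$\sup_{s_{k+1}\le\sigma\le s_k}|B_\sigma-B_{s_{k+1}}|>(1-2^{-\beta})Rs_k^\beta.$$
These two events are independent. By Lemma \ref{L2}, the probability is at most
$$Cp_3\sum_{k\ge0}\exp\big((C-cR^2)s_k^{2\beta-1}\big),$$
and it suffices to take $R$ large.
\end{proof}

We will also use the following consequence of \eqref{g1}, with $C_1:=(1+K)(R+1)+K$, $\varrho\ge1/2$ and $s\le1$:
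\begin{equation}\label{geo}
\parbox{0.85\textwidth}{a path which starts at $(x,t)\in\C_\varrho$, and up to time $s$ stays in $\Omega$ and within distance $(R+1)s^\beta$ of $x$ in space, remains in $\C_{\varrho+C_1s^\beta}$.}
\end{equation}

\subsection{The reference solution}
Define
$$h(x,t):=p_{t+2}(x,t),\qquad (x,t)\in\Omega,\quad t>-2.$$
This is a caloric function with $0<h\le1$. For $|t|<1$ we have $p_3\le h\le p_s$ for all $s\le1$.

\begin{lem}\label{L4}
If \eqref{uv} holds, then
$$|u|+v\le Ch\quad\text{in }\C_{3/4},\qquad v\ge c\,v(\underline E)\,h\quad\text{in }\C_{1/2}.$$
\end{lem}

\begin{proof}
Fix a universal $s_0$ such that $C_1s_0^\beta\le1/10$ and the bound in Lemma \ref{L3} is at most $p_3/2$.

Let $z\in\C_{3/4}$. If neither $\Sv_{s_0}$ nor the event of Lemma \ref{L3} occurs, then by \eqref{geo} the path leaves $\C_1$ through $\Gamma\cap\{|x'|<1,|t|<1\}$. Thus $\omega(z)\le p_{s_0}+p_3/2\le Ch(z)$ by Lemma \ref{L2}. This proves the first bound.

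Let $z\in\C_{1/2}$. The event $\mathcal G:=\Sv_{s_0}\cap\{\sup_{[0,s_0]}|B|\le Rs_0^\beta\}$ has probability at least $p_{s_0}-p_3/2\ge h(z)/2$. Take $\varphi(\sigma)=\sigma s_0^{\beta-1}e_n$. On $\mathcal G$ the exponential in \eqref{CM} is at least $c$. Moreover, the path driven by $B+\varphi$ stays in $\C_{3/5}$ and has height at least $s_0^\beta$ at time $s_0$. At such points $v\ge c\,v(\underline E)$, by the interior Harnack inequality along a chain of universal length. Since $v>0$ is caloric, $v(z)\ge c\,v(\underline E)\PP(\mathcal G)$.
\end{proof}

\subsection{The conditioned process}
Set $\ell:=-\log h\ge0$ and $b:=-2\nabla\ell$. Given $z=(x,t)\in\Omega$ with $|t|<1$, let $X$ solve
\begin{equation}\label{SDE}
dX_s=b(X_s,t-s)\,ds+dB_s,\qquad X_0=x,\qquad 0\le s\le1.
\end{equation}
This is Doob's $h$-process. Since $b$ is smooth in $\Omega\cap\{t>-2\}$, the solution is strong. On $[0,s]$ its law has density
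\begin{equation}\label{dens}
\mathbf 1_{\Sv_s}\,h(x+B_s,t-s)/h(z)
\end{equation}
with respect to the law of $x+B$. This density has mean one, and $X$ never leaves $\Omega$. In other words, $X$ is Brownian motion conditioned on $\Sv_{t+2}$. We abbreviate $b^X_s:=b(X_s,t-s)$ and $\ell(X_s):=\ell(X_s,t-s)$.

\begin{lem}\label{L5}
For $0<s\le1$ and $1\le q<\infty$,
\begin{equation}\label{val}
\E\,\ell(X_s)+\frac14\E\int_0^s|b^X|^2\le\ell(z),
\end{equation}
\begin{equation}\label{mom}
\Big\|\int_s^1|b^X|^2\Big\|_{L^q}\le C_q\,s^{2\beta-1},\qquad\Big\|\int_0^s|b^X|\Big\|_{L^q}\le C_q\,s^\beta,
\end{equation}
\begin{equation}\label{tail}
\PP\Big(\sup_{\sigma\le s}|X_\sigma-x|>Rs^\beta\Big)\le C\exp(-s^{2\beta-1}).
\end{equation}
\end{lem}

\begin{proof}
We have $\ell_t=\Delta\ell-|\nabla\ell|^2$. By It\^o's formula, $N_s:=\ell(X_s)+\frac14\int_0^s|b^X|^2$ satisfies
$$dN=-\tfrac12b^X\cdot dB,\qquad d\langle N\rangle=\tfrac12|b^X|^2ds.$$
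A nonnegative local martingale is a supermartingale, and \eqref{val} follows. The process $\exp(\frac12N-\frac18\langle N\rangle)$ is a supermartingale as well. Using $\ell\ge0$, then \eqref{dens} and Lemma \ref{L2}, we find
$$\E\exp\Big(\frac1{16}\int_s^1|b^X|^2\Big)\le\E\,e^{\ell(X_s)/2}\le\E\frac1{h(X_s,t-s)}=\frac{p_s(z)}{h(z)}\le\exp(Cs^{2\beta-1}).$$
This gives the first bound in \eqref{mom}. The second follows from the first by the Cauchy--Schwarz inequality on the intervals $[2^{-k-1}s,2^{-k}s]$. Finally, \eqref{tail} follows from Lemma \ref{L3} and \eqref{dens}, since $p_3(z)\le h(z)$ and $h\le1$.
\end{proof}

We write $H(Z|Z')$ for the relative entropy of the law of $Z$ with respect to the law of $Z'$. The process $X$ solves a minimization problem, and $H$ measures the distance from optimality.

\begin{lem}\label{L6}
Let $Z_s=x+\int_0^s\mathbf c+B_s$ on $[0,T]$, $T\le1$, where $\mathbf c$ is progressively measurable and $\E\int_0^T|\mathbf c|^2<\infty$. If $(Z_s,t-s)\in\Omega$ for all $s\le T$, then
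$$0\le H(Z_T|X_T)\le\frac14\E\int_0^T|\mathbf c|^2+\E\,\ell(Z_T)-\ell(z).$$
\end{lem}

\begin{proof}
For the laws on path space, \cite[Proposition 1]{Le} states, in our normalization, that $H(Z|x+B)\le\frac14\E\int_0^T|\mathbf c|^2$. By \eqref{dens},
$$H(Z|X)=H(Z|x+B)+\E\,\ell(Z_T)-\ell(z).$$
Passing to the marginals at time $T$ can only decrease the entropy.
\end{proof}

\section{The exchange lemma and the proof of Theorems \ref{T1} and \ref{T2}}

We assume \eqref{g1} and \eqref{g3}, with $\alpha+2\beta\ge2$. In particular $\alpha>1$. Together these conditions give
\begin{equation}\label{g4}
g(\lambda x'+(1-\lambda)y',t)\le\lambda g(x',t)+(1-\lambda)g(y',t)+2K\lambda(1-\lambda)\psi(|x'-y'|),
\end{equation}
where $\psi(r):=\min\{r^\alpha,r\}$. Inequality \eqref{g4} remains true if $\alpha$ is lowered. Thus we may assume that $1<\alpha<2$ and
$$\gamma:=\frac{2\beta}{2-\alpha}\in\Big[1,\frac{17}{16}\Big],$$
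with $\gamma>1$ in Theorem \ref{T1} and $\gamma=1$ in Theorem \ref{T2}.

\subsection{Exchanging two paths}
Fix $(x,t),(y,t)\in\Omega$ with $|t|<1$ and $|x-y|\le r$, where $0<r\le1$. Let $X$ and $Y$ be the solutions of \eqref{SDE} which start at $x$ and $y$ and are driven by the \emph{same} Brownian motion. Then $D:=X-Y$ is absolutely continuous, with $\dot D=b^X-b^Y$. Set
$$\Theta:=|b^X|+|b^Y|,\qquad m(s):=\E|D_s|^2,\qquad M(T):=\sup_{0<s\le T}\E\sup_{[s/2,s]}|D|^2,$$
$$\mathcal E(T):=\E\int_0^T\big(|D|^\alpha\,\Theta+s\,|D|^{2\alpha-2}\,\Theta^2\big)\,ds.$$
By \eqref{val} we have $\E\int_0^1\Theta^2<\infty$, so $m$ is absolutely continuous and $\dot m=2\E[D\cdot\dot D]$. Also $m\le M(T)$ on $[0,T]$, and $M(1)\le C$ by \eqref{mom}.

Let $\theta:=1-\alpha/2$, so that $\beta=\gamma\theta$. On a dyadic interval $[s/2,s]\subset[0,T]$, H\"older's inequality and \eqref{mom} bound the two terms of $\mathcal E$ by $CM(T)^{\alpha/2}s^\beta$ and $CM(T)^{\alpha-1}s^{2\beta}$. We sum over these intervals and use Young's inequality. For every $\eps>0$,
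\begin{equation}\label{err}
\mathcal E(T)\le C\big(M(T)^{1-\theta}T^{\gamma\theta}+M(T)^{1-2\theta}T^{2\gamma\theta}\big)\le\eps M(T)+C_\eps T^\gamma.
\end{equation}

The following lemma is the key tool. Part (a) says that $m$ is almost convex. Part (b) says that the laws of $X_T$ and $Y_T$ overlap.

\begin{lem}[Exchange lemma]\label{EX}
Let $0<T\le1$.

{\rm(a)} If $\eta\ge0$ is Lipschitz on $[0,T]$, with $\eta(0)=\eta(T)=0$ and $|\dot\eta|\le1$, then
$$\E\int_0^T\eta\,|\dot D|^2+\int_0^T\dot\eta\,\dot m\le C\,\mathcal E(T).$$

{\rm(b)} $\displaystyle H(Y_T|X_T)\le\frac CT\big(M(T)+\mathcal E(T)\big)$.
\end{lem}

\begin{proof}
Let $\mu:[0,T]\to[-1,1]$ be Lipschitz, with $\mu(0)=1$ and $|\mu(T)|=1$. Set $\xi:=1-\mu^2$ and
$$Z^\pm:=\frac{X+Y}2\pm\mu\,\frac D2+\phi\,e_n,\qquad\phi:=K\,\xi\,\psi(|D|).$$
Each $Z^\pm$ is a convex combination of $X$ and $Y$ with $\lambda(1-\lambda)=\xi/4$, raised by $\phi$. By \eqref{g4} both stay in $\Omega$. They start at $x$ and $y$ respectively, and $\{Z^+_T,Z^-_T\}=\{X_T,Y_T\}$. They have the form required in Lemma \ref{L6}, with drifts
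$$\mathbf c^\pm=\bar b+\dot\phi\,e_n\pm\tfrac12(\mu D)^{\textstyle\cdot},\qquad\bar b:=\tfrac12(b^X+b^Y).$$
These are square integrable because $\psi$ is Lipschitz.

We apply Lemma \ref{L6} to $Z^+$ and $Z^-$ and add the results. The terminal terms sum to $\E\ell(X_T)+\E\ell(Y_T)$, so \eqref{val} yields
$$4H(Z^+_T|X_T)\le\E\int_0^T\big(|\mathbf c^+|^2+|\mathbf c^-|^2-|b^X|^2-|b^Y|^2\big).$$
Since $|b^X|^2+|b^Y|^2=2|\bar b|^2+\frac12|\dot D|^2$ and $2\mu\dot\mu=-\dot\xi$, the integrand equals
$$-\tfrac12\xi|\dot D|^2-\tfrac12\dot\xi\,D\cdot\dot D+\tfrac12\dot\mu^2|D|^2+4\bar b_n\dot\phi+2\dot\phi^2.$$
We have $|\dot\phi|\le K|\dot\xi|\psi(|D|)+2K\xi|D|^{\alpha-1}|\dot D|$. Using $2|\bar b|\le\Theta$ and $\psi(|D|)\le|D|^\alpha$, we get
$$4|\bar b_n\dot\phi|\le\tfrac14\xi|\dot D|^2+C|\dot\xi||D|^\alpha\Theta+C\xi|D|^{2\alpha-2}\Theta^2.$$
Using $|\dot\xi|\le2|\dot\mu|$, $\psi(|D|)\le|D|$ and $|\dot D|\le\Theta$, we get
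$$2\dot\phi^2\le C\dot\mu^2|D|^2+C\xi|D|^{2\alpha-2}\Theta^2.$$
Altogether,
\begin{multline}\label{main}
16H(Z^+_T|X_T)+\E\int_0^T\xi|\dot D|^2+\int_0^T\dot\xi\,\dot m\\
\le C\int_0^T\dot\mu^2m+C\,\E\int_0^T\big(|\dot\xi||D|^\alpha\Theta+\xi|D|^{2\alpha-2}\Theta^2\big).
\end{multline}

To prove (a), take $\mu=\sqrt{1-\eps\eta}$. Then $\xi=\eps\eta\le\eps s$, $|\dot\xi|\le\eps$ and $\dot\mu^2=O(\eps^2)$. We drop the entropy, divide by $\eps$, and let $\eps\to0$.

To prove (b), take $\mu=1-2s/T$, so that $Z^+_T=Y_T$. Then $\xi\le4s/T$, $|\dot\xi|\le4/T$, $\dot\mu^2=4/T^2$, and
$$\int_0^T\dot\xi\,\dot m=-\frac4T\big(m(0)+m(T)\big)+\frac8{T^2}\int_0^Tm\ge-\frac8TM(T).$$
The conclusion follows from \eqref{main}.
\end{proof}

\subsection{The distance between the two paths}
By \eqref{mom} alone, the paths could separate by $T^\beta$ in time $T$. In fact the separation is at most diffusive.

\begin{lem}\label{L7}
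For $0<T\le1$ we have $M(T)\le C(r^2+T^\gamma)$.
\end{lem}

\begin{proof}
Let $\Lambda\ge4$, $\tau\le1/\Lambda$ and $T=\Lambda\tau$. We apply Lemma \ref{EX}(a) with
$$\eta(s)=s\ \text{ on }[0,\tau],\qquad\eta(s)=\tau(\tau/s)^{1/8}\ \text{ on }[\tau,T/2],$$
and $\eta$ linear on $[T/2,T]$, where its slope is $-(2/\Lambda)^{9/8}$. Set
$$I:=\int_\tau^{T/2}\frac{\eta\,m}{s^2},\qquad J:=\int_\tau^{T/2}\frac{\eta\,\dot m}s,\qquad P:=\E\int_\tau^{T/2}\eta|\dot D|^2.$$
Then
$$\int_0^T\dot\eta\,\dot m\ge m(\tau)-r^2-\frac18J-(2/\Lambda)^{9/8}M(T).$$
Integration by parts gives $J\ge\frac98I-m(\tau)$, and the Cauchy--Schwarz inequality gives $J\le2\sqrt{IP}\le\frac12I+2P$. Hence $J\le m(\tau)+4P$. The term $P/2$ is absorbed by the first term in Lemma \ref{EX}(a), and we obtain
$$\frac78m(\tau)+\E\int_0^\tau s|\dot D|^2\le r^2+C\Lambda^{-9/8}M(\Lambda\tau)+C\mathcal E(\Lambda\tau).$$
We have $\sup_{[\tau/2,\tau]}|D|^2\le2|D_\tau|^2+2\int_0^\tau s|\dot D|^2$, and the right-hand side above is nondecreasing in $\tau$. Therefore
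$$M(\tau)\le C\big(r^2+\Lambda^{-9/8}M(\Lambda\tau)+\mathcal E(\Lambda\tau)\big),$$
with $C$ independent of $\Lambda$. Since $\gamma<9/8$, we can fix $\Lambda$ large, and then $\eps$ small in \eqref{err}, so that
$$M(\tau)\le C(r^2+\tau^\gamma)+\tfrac12\Lambda^{-\gamma}M(\Lambda\tau),\qquad\tau\le1/\Lambda.$$
The supremum $S$ of $M(\tau)/(r^2+\tau^\gamma)$ over $(0,1]$ is finite. The last inequality, together with $M(1)\le C$, gives $S\le C+S/2$.
\end{proof}

For a time $\tau$ we denote
$$d:=\E|X_\tau-Y_\tau|,\qquad V:=\sup_{U\subset\R^n}|\PP(X_\tau\in U)-\PP(Y_\tau\in U)|.$$

\begin{lem}\label{L8}
If $r$ is smaller than a universal constant, there is a time $\tau\le r$ such that

{\rm(i)} $d\le Cr$ and $V\le1-c$, if $\gamma=1$;

{\rm(ii)} $d\le r(1+Cr^\eps)$ and $V\le Cr^\eps$ for some universal $\eps>0$, if $\gamma>1$.
\end{lem}

\begin{proof}
By Lemma \ref{EX}(b), \eqref{err} and Lemma \ref{L7},
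$$H:=H(Y_\tau|X_\tau)\le C\,\frac{r^2+\tau^\gamma}\tau.$$
We use the inequalities $V\le\sqrt{H/2}$ and $V\le1-\frac12e^{-H}$, see \cite[Section 2.4]{Ts}. Part (i) follows with $\tau=r^2$.

For (ii) let $\kappa:=(\gamma-1)/(2\gamma)$, $\tau:=r^{2-\kappa}$ and $T:=r^{2-2\kappa}$. Then $\tau^\gamma\le T^\gamma=r^{\gamma+1}\le r^2$. Thus $H\le Cr^\kappa$, which gives the bound for $V$. Also $M(T)\le Cr^2$, and the first inequality in \eqref{err} gives $\mathcal E(T)\le Cr^{2+(\gamma-1)\theta}$. We apply Lemma \ref{EX}(a) with $\eta=s$ on $[0,\tau]$ and $\eta$ linear on $[\tau,T]$, and find
\[
d^2\le m(\tau)\le r^2+\frac\tau{T-\tau}M(T)+C\mathcal E(T)\le r^2(1+Cr^\eps).\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
Let $w$ be either $u/h$ or $v/h$. By Lemma \ref{L4}, $|w|\le C$ in $\C_{3/4}$ and $v/h\ge c\,v(\underline E)$ in $\C_{1/2}$. So it suffices to prove
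\begin{equation}\label{goal}
|w(x,t)-w(y,s)|\le C(|x-y|+|t-s|^\beta)^\delta\qquad\text{in }\C_{1/2},
\end{equation}
with $\delta=1$ if $\gamma>1$, and with some universal $\delta\in(0,1]$ if $\gamma=1$.

Since $w_t=\Delta w+b\cdot\nabla w$, the process $w(X_s,t-s)$ is a bounded martingale until the path leaves $\C_{3/4}$. Suppose that $(x,t)\in\C_\varrho$ with $\varrho\ge1/2$ and $\varrho+C_1s^\beta\le\varrho'\le3/4$. Let $f$ be a Borel function on $\R^n$ with $|f|\le C$, which agrees with $w(\cdot,t-s)$ on the time slice of $\C_{\varrho'}$. Then \eqref{geo} and \eqref{tail} give
\begin{equation}\label{mv}
|w(x,t)-\E f(X_s)|\le C\exp(-s^{2\beta-1})\le Cs^2.
\end{equation}

\smallskip
\emph{Regularity in space.} For a small universal $r_0$, set $\varrho(r):=\frac58+\min\{r,r_0\}^{\beta/2}$. We may assume that $\varrho\le3/4$, and that $\varrho(r)+C_1r^\beta\le\varrho(2r)$ for $r\le r_0/2$. Define
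$$\Phi(r):=\sup\big\{|w(x,t)-w(y,t)|:\ (x,t),(y,t)\in\C_{\varrho(r)},\ |x-y|\le r\big\},$$
$$L(r):=\sup_{r'\ge r}\frac{\Phi(r')}{(r')^\delta}.$$

Let $r\le r_0/2$, let $(x,t),(y,t)$ be as in the definition of $\Phi(r)$, and take $\tau$ from Lemma \ref{L8}. Let $\Sigma$ be the slice of $\C_{\varrho(2r)}$ at time $t-\tau$, and write $\tilde w:=w(\cdot,t-\tau)$ and $A:=(2r)^\delta L(2r)$. For $a,a'\in\Sigma$,
$$|\tilde w(a)-\tilde w(a')|\le A\max\Big\{\frac{|a-a'|}{2r},1\Big\}^\delta\le A+\frac{A\delta}{2r}|a-a'|.$$
We split $\tilde w$ into a Lipschitz part and a bounded part. For $a\in\R^n$ let
$$f_1(a):=\min\Big\{\sup_\Sigma\tilde w,\ \inf_{a'\in\Sigma}\Big(\tilde w(a')+\frac{A\delta}{2r}|a-a'|\Big)\Big\},\qquad f_2:=(\tilde w-f_1)\mathbf 1_\Sigma.$$
Then $f_1$ has Lipschitz constant $A\delta/(2r)$, and $0\le f_2\le A$. The function $f=f_1+f_2$ equals $\tilde w$ on $\Sigma$ and satisfies $|f|\le C$. We apply \eqref{mv} at both points and find
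$$|w(x,t)-w(y,t)|\le|\E f(X_\tau)-\E f(Y_\tau)|+Cr^2\le A\Big(\frac{\delta\,d}{2r}+V\Big)+Cr^2.$$

If $\gamma>1$ and $\delta=1$, Lemma \ref{L8}(ii) gives
$$2^\delta\Big(\frac{\delta d}{2r}+V\Big)=\frac dr+2V\le1+Cr^\eps.$$
If $\gamma=1$, by Lemma \ref{L8}(i) the same quantity is at most $2^\delta(C\delta+1-c)$, and we fix $\delta$ so small that this is at most $1$. In both cases, for some universal $\eps>0$,
$$r^{-\delta}\Phi(r)\le(1+Cr^\eps)L(2r)+Cr.$$
Since $L$ is nonincreasing, it follows that
$$L(r)\le(1+Cr^\eps)L(2r)+Cr,\qquad r\le r_0/4.$$
We have $L(r_0/4)\le C$, and the errors are summable over dyadic $r$. Thus $L\le C$, that is,
\begin{equation}\label{space}
|w(x,t)-w(y,t)|\le C|x-y|^\delta\qquad\text{in }\C_{5/8}.
\end{equation}

\smallskip
\emph{Regularity in time.} Let $(x,t),(y,t-s)\in\C_{1/2}$ with $s>0$. We may assume that $C_1s^\beta\le1/8$. Let $f=w(\cdot,t-s)$ on the slice of $\C_{5/8}$, and $f=w(y,t-s)$ elsewhere. By \eqref{mv} and \eqref{space},
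$$|w(x,t)-w(y,t-s)|\le C\,\E|X_s-y|^\delta+Cs^2.$$
Since $\E|X_s-x|\le Cs^\beta$ by \eqref{mom}, we obtain \eqref{goal}. \qed

\begin{proof}[Proof of Corollary \ref{C1}]
In a small cylinder around $\xi$, the functions $G(z,\cdot)$ and $G(z_0,\cdot)$ are bounded solutions of the backward heat equation. They vanish on $\Gamma$ in our sense, by the strong Markov property, and the second one is positive. Conditions \eqref{g1} and \eqref{g2} are preserved by time reversal, translations and parabolic dilations, up to a change of $K$. Hence Theorem \ref{T1} or Theorem \ref{T2} applies.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Let $\nu:=1-\alpha/2-\beta>0$, and note that $\nu\le1/2-\beta$. We take the moving ridge
$$g(x',t):=(t^-)^\beta-\zeta(x_1),\qquad\zeta(x_1):=\begin{cases}|x_1|^\alpha,&|x_1|\le1,\\1+\alpha(|x_1|-1),&|x_1|\ge1.\end{cases}$$
Then $g\in C^{\alpha,\beta}_{x',t}$, and Section 2 applies. Let $X$ be the conditioned process which starts at $z_\eps:=(\eps e_1,0)$, $\eps>0$, and let $X^1,X^n$ be its first and last coordinates. It is Brownian motion conditioned on
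$$\Sv_2=\{X^n_\sigma+\zeta(X^1_\sigma)>\sigma^\beta\ \text{ for all }\sigma\le2\}.$$
We show that $X$ is likely to remain on its own side of the ridge, uniformly in $\eps$. For small $s$ we set
$$d:=s^{\frac12-\frac\nu4},\qquad d_1:=s^{\frac12-\frac\nu2}.$$

\begin{lem}\label{L9}
There is a universal $\Lambda$ such that, for all $\eps>0$ and all $s$ smaller than a universal constant,
$$\PP\big(|X^1|\le d\ \text{ on }[s/(2\Lambda),2\Lambda s]\big)\le C\exp(-cs^{-\nu}).$$
\end{lem}

\begin{proof}
Let $\mathcal B$ be the set of paths with $|X^1|\le d$ on $[s/(2\Lambda),2\Lambda s]$, and with $|X^n_\sigma|\le R\sigma^\beta$ at the seven times
$$\sigma=\frac s{4\Lambda},\ \frac s{2\Lambda},\ \frac s\Lambda,\ s,\ \Lambda s,\ 2\Lambda s,\ 4\Lambda s.$$
By \eqref{tail}, it is enough to bound the probability of $\mathcal B$. Let $\chi_0,\chi_1,\chi_2$ be the continuous functions, linear between these times, such that
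\begin{itemize}
\item $\chi_0(s)=1$, and $\chi_0=0$ outside $[s/\Lambda,\Lambda s]$;
\item $\chi_1=1$ on $[s/\Lambda,\Lambda s]$, and $\chi_1=0$ outside $[s/(2\Lambda),2\Lambda s]$;
\item $\chi_2=1$ on $[s/(2\Lambda),2\Lambda s]$, and $\chi_2=0$ outside $[s/(4\Lambda),4\Lambda s]$.
\end{itemize}
We shift the paths sideways and down, by
$$\varphi:=2d_1\chi_1\,e_1+(d^\alpha\chi_2-d_1^\alpha\chi_0)\,e_n.$$

This shift maps $\mathcal B\cap\Sv_2$ into $\Sv_2$. Indeed, outside $[s/(2\Lambda),2\Lambda s]$ the path is only raised. Inside this interval,
$$X^n+d^\alpha\ge X^n+\zeta(X^1)>\sigma^\beta,\qquad\zeta(X^1+2d_1\chi_1)\ge d_1^\alpha\chi_0,$$
where the second inequality holds because $X^1+2d_1\chi_1\ge d_1$ on the support of $\chi_0$.

Next we estimate the exponent in \eqref{CM} on $\mathcal B\cap\Sv_2$. Since $d^\alpha\le d\ll s^\beta$, we have $X^n_s\ge\frac34s^\beta$. Hence
$$\int\dot\chi_0\,dX^n=\frac{X^n_s-X^n_{s/\Lambda}}{s-s/\Lambda}-\frac{X^n_{\Lambda s}-X^n_s}{\Lambda s-s}\ge s^{\beta-1}\Big(\frac34-R\Lambda^{-\beta}-\frac{R\Lambda^\beta}{\Lambda-1}\Big)\ge\frac12s^{\beta-1},$$
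once $\Lambda$ is fixed large. The remaining terms are bounded directly from the definition of $\mathcal B$, and we get
\begin{align*}
-\frac12\int\dot\varphi\cdot dX-\frac14\int|\dot\varphi|^2&\ge\frac14d_1^\alpha s^{\beta-1}-Cd^\alpha s^{\beta-1}-C\frac{d_1^2}s\\
&=s^{-\nu}\Big(\frac14s^{-\alpha\nu/2}-Cs^{-\alpha\nu/4}-C\Big)\ge s^{-\nu}
\end{align*}
for small $s$. By \eqref{CM}, the Wiener measure of $\Sv_2$ is at least $\exp(s^{-\nu})$ times that of $\mathcal B\cap\Sv_2$. Thus $\PP(X\in\mathcal B)\le\exp(-s^{-\nu})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The function $h$ is even in $x_1$ and nondecreasing in $|x_1|$. Indeed, survival depends on the first coordinate only through its absolute value, and monotonically. Moreover, two reflected Brownian motions can be coupled so as to stay ordered. It follows that $x_1b_1\ge0$, so the drift in \eqref{SDE} points away from $\{x_1=0\}$.

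Consequently, after a stopping time at which $|X^1|\ge d$, the probability that $X^1$ vanishes within time $4\Lambda s$ is at most $\exp(-d^2/(16\Lambda s))$. We apply this to the first such time in $[s/(2\Lambda),2\Lambda s]$. Together with Lemma \ref{L9}, it gives
$$\PP\big(X^1\text{ has a zero in }[2\Lambda s,4\Lambda s]\big)\le C\exp(-cs^{-\nu/2}).$$
We sum over dyadic $s$ and recall that $X^1_0=\eps>0$. We find $s_*\in(0,1)$, independent of $\eps$, such that
$$\PP(X^1_{s_*}>0)\ge3/4.$$

For $t>-s_*$ let $v:=h$ and
$$u(x,t):=\E\big[(\mathbf 1_{\{x_1>0\}}h)(x+B_{t+s_*},-s_*);\ \Sv_{t+s_*}\big].$$
These functions are caloric in $\Omega\cap\{t>-s_*\}$, and $0<u\le v\le1$. They vanish continuously on $\Gamma$. Indeed, $g$ is Lipschitz in $x'$ and nonincreasing in $t$, so each boundary point has an exterior cone at all earlier times. By \eqref{dens} and symmetry,
$$\frac uv(\eps e_1,0)\ge\frac34,\qquad\frac uv(-\eps e_1,0)\le\frac14\qquad\text{for all }\eps>0.$$
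A parabolic dilation brings $\C_1$ inside $\{t>-s_*\}$, and it keeps $g$ in the class $C^{\alpha,\beta}_{x',t}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Choose $\alpha\in(1,2-2\beta)$ in the example above. Before dilating, change variables by $y'=x'$, $y_n=x_n+\zeta(x_1)$. This map is bi-Lipschitz, preserves volume, and has a H\"older continuous Jacobian matrix $F$. The heat equation becomes $u_t=\operatorname{div}(FF^T\nabla u)$, and $\Omega$ becomes $\{y_n>(t^-)^\beta\}$.
\end{proof}

\end{document}
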